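# Group-Closeness and Group-Harmonic Maximization – The Directed Threshold and a Way Past $1-1/e$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group-closeness and group-harmonic maximization ask for $k$ vertices that are jointly close to the rest of an $n$-vertex network. Angriman et al. (ALENEX 2021) studied their approximability and posed two open problems: to match their hardness result for directed group closeness, and to close the gap for group-harmonic maximization. We solve the first and narrow the second.

For *group-closeness maximization* in directed graphs, we give a deterministic algorithm that achieves any ratio $\rho\ge1$. Up to polynomial factors, it takes time $2^{O(n/\rho^2)}$ on unweighted graphs and $2^{O(n/\rho)}$ on weighted ones. In polynomial time this gives the ratios $O(\sqrt{n/\log n})$ and $O(n/\log n)$. Under Gap-ETH, both ratios and both exponents are optimal up to constant factors, even on strongly connected graphs.

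For *group-harmonic maximization* in undirected graphs with arbitrary weights, we give a randomized polynomial-time $(2/3-\varepsilon)$-approximation. This exceeds $1-1/e$, which is NP-hard to beat in directed graphs. We also improve the hardness bound for undirected graphs from $1-1/(4e)$ to $1-1/(2e)$.

## 1 Introduction

A group of vertices is central if every other vertex is near one of its members. Two standard measures express this with shortest-path distances. Group closeness [12] inverts the sum of the distances from the group, and group-harmonic centrality [2] sums their inverses. Finding the best group of a given size is NP-hard for both, so the basic question is how well it can be approximated.

Angriman et al. [2] showed that for group closeness the answer depends sharply on whether edges are directed. Undirected graphs admit a constant ratio. In directed graphs, even a ratio of $n^{1/2-\varepsilon}$ is NP-hard to achieve, and they gave no algorithm with a guarantee. For group-harmonic maximization they obtained constant upper and lower bounds that lie far apart. Those bounds leave open whether direction matters for this problem at all.

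### 1.1 Related Work.

Most algorithmic work on group closeness concerns fast heuristics and exact solvers; see [4, 20]. In undirected graphs the problem is a special case of metric $k$-median. It therefore inherits the ratio $2+\varepsilon$ of Cohen-Addad et al. [9] and the ratio $1+2/e+\varepsilon$ of a recent preprint [17]. Anand and Lee [1] study precisely this special case, in which every point may become a center.

In directed graphs, algorithms for non-metric $k$-median apply, but they enlarge the group by a logarithmic factor [15]. The closest work that respects the group size concerns asymmetric $k$-center, which minimizes the largest distance. That problem has an $O(\log^* k)$-approximation [18, 3], and no constant ratio is possible unless P = NP [8]. Section 4.1 explains what this implies for group closeness. Trade-offs between ratio and exponential running time have been studied for set cover [10], among other problems.

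The group-harmonic objective is submodular but not monotone [2]. General results on submodular maximization with an exact cardinality constraint give the factor $0.356$ [5]. For undirected graphs, the greedy approach of [2] gives $\frac{\lambda}{2}(1-\frac1e)$, where $\lambda$ is the ratio of the smallest to the largest edge weight. It is NP-hard to beat $1-1/e$ in directed graphs and $1-1/(4e)$ in undirected graphs [2]. In particular, no method that uses only submodularity can pass $1-1/e$.

Our group-harmonic algorithm builds on the iterative randomized rounding that Byrka et al. developed for $k$-median [6, 7]. Its basic step is theirs: open a random fractional center, and discard the centers that count it among their nearest unit of fractional mass. They also modify this step to control the number of centers. We add an analysis for a non-monotone maximization objective and a size control suited to that objective.

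### 1.2 Outline and Contribution.

Section 3 gives a $(2/3-\varepsilon)$-approximation for undirected group-harmonic maximization, with no dependence on the edge weights (Theorem 3.2). Since $2/3>1-1/e$, the undirected problem is strictly easier than the directed one unless NP $\subseteq$ BPP. We also improve the hardness bound (Theorem 3.7). We do not determine the optimal factor, which lies between $2/3$ and $1-1/(2e)\approx0.816$.

Section 4 determines the approximability of directed group-closeness maximization. Theorem 4.1 gives an algorithm for every target ratio, and Theorem 4.7 gives matching lower bounds under Gap-ETH. Assuming only P $\ne$ NP, the algorithm shows that the exponent $1/2$ in the hardness result of [2] is exact for unweighted graphs.

| Problem | Algorithm before | Algorithm here | Hardness before [2] | Hardness here |
|---|---|---|---|---|
| GH, undirected | $0.356$ [5] | $2/3-\varepsilon$ | $1-\frac1{4e}$ | $1-\frac1{2e}$ |
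| GC, directed, unweighted | see Section 4.1 | $O(\sqrt{n/\log n})$ | $n^{1/2-\varepsilon}$ | no $o(\sqrt{n/\log n})$ † |
| GC, directed, weighted | see Section 4.1 | $O(n/\log n)$ | $n^{1/2-\varepsilon}$ | no $o(n/\log n)$ † |

*Table 1: Polynomial-time bounds. The GH entries are factors below 1, and the GC entries are ratios above 1. Entries marked † assume Gap-ETH.*

## 2 Preliminaries

Let $G=(V,E,\ell)$ be a graph with $n$ vertices and positive integer edge weights. Write $\ell_{\min}$ and $\ell_{\max}$ for the extreme weights and $\lambda=\ell_{\min}/\ell_{\max}$. The distance from $u$ to $v$ is $d(u,v)$, which may be infinite, and $d(S,v)=\min_{u\in S}d(u,v)$. The notation $O^*$ hides factors polynomial in the input size.

**Group Centralities.** For $S\subseteq V$, and with $1/\infty=0$, define

$$
F(S)=\sum_{v\notin S}d(S,v),\qquad \mathrm{GC}(S)=\frac{n}{F(S)},\qquad \mathrm{GH}(S)=\sum_{v\notin S}\frac1{d(S,v)} .
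$$

**Computational Problems.** Given $G$ and an integer $1\le k<n$, the two problems ask for a set of exactly $k$ vertices that maximizes GC or GH. We write $O$ for a fixed optimal set and put

$$
N=n-k,\qquad K=\min\{k,N\}.
$$

For GH, a set $S$ achieves *factor* $\alpha\le1$ if $\mathrm{GH}(S)\ge\alpha\,\mathrm{GH}(O)$. For GC, it achieves *ratio* $\rho\ge1$ if $F(S)\le\rho F(O)$, that is, $\mathrm{GC}(S)\ge \mathrm{GC}(O)/\rho$.

## 3 Group-Harmonic Maximization

Throughout this section $G$ is undirected and $\mathrm{OPT}=\mathrm{GH}(O)$.

### 3.1 Mathematical Properties.

A selected vertex loses its own term in GH, so both adding and removing vertices can hurt. Nevertheless, a small error in the size of a group is cheap to repair. Let $\xi(S)=\bigl||S|-k\bigr|/K$.

**Lemma 3.1.** *From any $S\subseteq V$ one can compute in polynomial time a set $S'$ of size $k$ with $\mathrm{GH}(S')\ge \mathrm{GH}(S)-\xi(S)\,\mathrm{OPT}$.*

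*Proof.* Suppose $|S|\ge k$. Charge each term of $\mathrm{GH}(S)$ to a nearest vertex of $S$, and keep the $k$ vertices with the largest charges. Then $\mathrm{GH}(S')\ge\frac{k}{|S|}\mathrm{GH}(S)$.

Suppose $|S|<k$. Add the $k-|S|$ outside vertices with the smallest terms. The other terms do not decrease, so $\mathrm{GH}(S')\ge\frac{N}{n-|S|}\mathrm{GH}(S)$.

In both cases $\mathrm{GH}(S)\le(1+\xi(S))\,\mathrm{GH}(S')$. The claim follows from $\mathrm{GH}(S')\le\mathrm{OPT}$. ∎

### 3.2 Approximation Algorithms.

**Theorem 3.2.** *For every $\varepsilon\in(0,1/2)$ there is a randomized algorithm with running time $O^*(n^{O(1/\varepsilon^4)})$ that, on any weighted undirected graph, returns a set of exactly $k$ vertices whose expected group-harmonic centrality is at least $(2/3-\varepsilon)\,\mathrm{OPT}$.*

The value returned never exceeds OPT. Hence the best of $O(\varepsilon^{-1}\log n)$ runs achieves the factor $2/3-2\varepsilon$ with high probability.

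Put $\gamma=\varepsilon^2/16$ and $q=\lceil\gamma^{-2}\rceil$. If $K<q$, we try all $\binom nk\le n^q$ groups. Assume from now on that $K\ge q$.

**The Relaxation.** The rounding will select a few vertices more often than the relaxation prescribes. To make this harmless, we first protect the vertices with large terms.

Guess the set $Q$ of the $q$ vertices outside $O$ with the largest terms $1/d(O,v)$, and the smallest value $\tau$ among these terms. There are $n^{O(q)}$ guesses, and we return the best solution over all of them. We analyze the correct guess, for which $\tau\le\mathrm{OPT}/q$. Define

$$
u_v(r)=\begin{cases}1/r & v\in Q,\\ \min\{\tau,1/r\} & v\notin Q,\end{cases}
$$

and solve the linear program

$$
\begin{aligned}
\max\ & \sum_{v}\mathrm{LP}_v, \qquad\text{where } \mathrm{LP}_v=\sum_{w\ne v}x_{vw}\,u_v(d(v,w)),\\
\text{s.t. }& 0\le x_{vw}\le y_w \quad (v\neq w),\qquad y_v+\sum_{w\ne v}x_{vw}\le1\quad(v\in V),\\
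&\sum_v y_v=k,\qquad y_v=0\quad(v\in Q).
\end{aligned}
$$

The set $O$ yields a feasible solution of value OPT, so $\sum_v\mathrm{LP}_v\ge\mathrm{OPT}$. Since $\sum_v y_v=k$ and $\sum_v(1-y_v)=N$, we also have

$$
\sum_v y_v(1-y_v)\le K. \tag{1}
$$

**The Rounding.** Initially the vertices with $y_v>0$ are *alive*. Each of them eventually either is *selected* or *dies*. The values $y_v$ never change. Let $A$ be the current set of alive vertices. The following quantities are recomputed whenever $A$ changes.

Each $v\in A$ distributes one unit over $A$. It scans $A$ by nondecreasing distance from $v$, and gives each $w$ the largest amount $z_{vw}\le y_w$ that keeps the total at most 1. In particular, $z_{vv}=y_v$. Let $z_{v0}=1-\sum_{w\in A}z_{vw}$ be the remainder. For the ball $B(v,r)=\{w:d(v,w)\le r\}$, this rule gives

$$
\sum_{w\in A\cap B(v,r)}z_{vw}=\min\Bigl\{1,\sum_{w\in A\cap B(v,r)}y_w\Bigr\}. \tag{2}
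$$

For $w\in A$, define its *load* $\kappa_w$ and its *speed* $t_w$ by

$$
\kappa_w=\frac1{y_w}\sum_{v\in A\setminus\{w\}}y_vz_{vw},\qquad t_w=\max\Bigl\{1,\frac{\kappa_w}{\gamma K}\Bigr\}.
$$

> **Algorithm 1 (rounding).** Start with $S=\emptyset$. While $A\neq\emptyset$, run the following events in continuous time.
>
> 1. Each $w\in A$ is selected at rate $t_wy_w$. It then moves from $A$ to $S$, and every other $v\in A$ dies independently with probability $z_{vw}/(t_wy_w)$.
> 2. Each $v\in A$ dies on its own at rate $z_{v0}$.
>
> Finally, apply Lemma 3.1 to $S$.

This is a finite Markov chain. Every event shrinks $A$, so it can be simulated in at most $n$ steps. The speeds prevent a single selection from discarding too much mass. A vertex of high load is selected faster and discards proportionally less.

We call the expected instantaneous rate of change of a quantity its *drift*. For the analysis, label a selection of $w$ as *regular* with probability $1/t_w$, and as *extra* otherwise. Let $\eta_v$ be the probability that $v$ has an extra selection. Note that $\eta_v=0$ for $v\in Q$.

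**Lemma 3.3.** *For every $v$ we have $\Pr[v\in S]\le y_v+\eta_v$ and $\Pr[v\text{ dies}]\le1-y_v$. Moreover, $\sum_v\eta_v\le1/\gamma$.*

*Proof.* While $v$ is alive, it has a regular selection at rate $y_v$, and it dies at rate $z_{v0}+\sum_{w\ne v}z_{vw}=1-y_v$. Let $T_v$ be the time it stays alive. These two outcomes have probabilities $y_v\mathbb E T_v$ and $(1-y_v)\mathbb E T_v$. They are disjoint, so $\mathbb E T_v\le1$. This proves the first two bounds.

The total rate of extra selections is

$$
\sum_{w\in A}(t_w-1)y_w\le\frac1{\gamma K}\sum_{w\in A}y_w\kappa_w\le\frac1{\gamma K}\sum_{v\in A}y_v(1-y_v).
$$

Integrate over time and use $\mathbb E T_v\le1$ and (1). ∎

**Lemma 3.4.** *At the end of the process, $\mathbb E\,\xi(S)\le3\sqrt\gamma$.*

*Proof.* Consider

$$
W=\sum_{v\text{ selected}}(1-y_v)-\sum_{v\text{ dead}}y_v .
$$

It starts at 0 and ends at $|S|-k$. Regular selections and deaths cancel in its drift, which therefore equals $\sum_{w\in A}(t_w-1)y_w(1-y_w)$. The drift is nonnegative, and by Lemma 3.3 its integral has expectation at most $1/\gamma$.

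Subtracting the integrated drift from $W$ gives a martingale. Its final second moment equals the expected sum of the squared jumps of $W$, which we now bound.

When $w$ is selected, let $L$ be the total $y$-value of the vertices that die. The squared jump is at most $(1-y_w)+L^2$. Given the state and $w$, the variable $L$ is a sum of independent variables in $[0,1]$ with $\mathbb EL=\kappa_w/t_w\le\gamma K$. Hence $\mathbb EL^2\le(\gamma K+1)\mathbb EL$. When $v$ dies on its own, the squared jump is at most $y_v$.

By Lemma 3.3 and (1), the expected sum of squared jumps is therefore at most

$$
\mathbb E\sum_{v\text{ selected}}(1-y_v)+(\gamma K+1)\,\mathbb E\sum_{v\text{ dead}}y_v
\le K+\frac1\gamma+(\gamma K+1)K\le4\gamma K^2 ,
$$

where we used $K\ge\gamma^{-2}$. Thus $\mathbb E\bigl||S|-k\bigr|\le1/\gamma+2\sqrt\gamma K\le3\sqrt\gamma K$. ∎

The next lemma is where symmetry of the distances is used. For a fixed vertex $v$, write

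$$
x(r)=\sum_{w\in B(v,r)\setminus\{v\}}x_{vw}.
$$

**Lemma 3.5.** *For every vertex $v$ and every $r>0$, at the end of the process*

$$
\Pr[S\cap B(v,r)\ne\emptyset]\ \ge\ y_v+\frac{x(r)}{1+y_v+x(r)}+\frac{x(r/3)\,\bigl(y_v+x(r/3)\bigr)}2 .
$$

*Proof.* Let $B=B(v,r)$. Call $w\in B\setminus\{v\}$ *inner* if $d(v,w)\le r/3$, and *outer* otherwise. At any time, let $p=y_v$ if $v$ is alive and $p=0$ otherwise. Let $a$ and $b$ be the sums of $x_{vw}$ over the alive inner and the alive outer vertices. Put

$$
X=p+a+b\le1,\qquad g=\frac{1-a}{1+X},\qquad
\Phi=\begin{cases}1& S\cap B\ne\emptyset,\\ p+a+bg&\text{otherwise.}\end{cases}
$$

Then $0\le\Phi\le1$. We show that $\Phi$ has nonnegative drift. Only states with $S\cap B=\emptyset$ matter.

Vertices of $B$ are selected at total rate at least $X$, because $t_wy_w\ge y_w\ge x_{vw}$. These events contribute at least $X(1-\Phi)$ to the drift.

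Call all other events *bad*. A bad event can only decrease $p$, $a$ and $b$, say by $\Delta p$, $\Delta a$ and $\Delta b$. It can therefore only increase $g$. So it decreases $\Phi$ by at most $\Delta p+\Delta a+g\,\Delta b$.

An alive vertex $w\in B$ dies in a bad event at rate $1-\sum_{w'\in A\cap B}z_{ww'}$. We bound this rate in three cases.

- If $w=v$, it is at most $1-X$, by (2).
- If $w$ is inner, then $B(w,2r/3)$ is contained in $B$ and contains $v$ and all inner vertices. By (2), the rate is at most $1-p-a$.
- If $w$ is outer, it is at most 1.

The drift of $\Phi$ is thus at least

$$
X(1-p-a-bg)-p(1-X)-a(1-p-a)-bg=b(1-a)-(1+X)\,bg=0 .
$$

At the end no vertex is alive, so $\Phi$ is the indicator of $S\cap B\neq\emptyset$. The probability of this event is therefore at least the initial value of $\Phi$, namely

$$
p+a+\frac{b(1-a)}{1+X}=p+\frac{a+b}{1+X}+\frac{a(p+a)}{1+X}.
$$

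Initially $p=y_v$, $a=x(r/3)$ and $a+b=x(r)$. Using $1+X\le2$ in the last term proves the lemma. ∎

The coefficient of $y_v$ in Lemma 3.5 is exactly 1. This pays for the event that $v$ is selected and contributes nothing.

**Lemma 3.6.** *At the end of the process, $\mathbb E\,\mathrm{GH}(S)\ge(2/3-\gamma)\,\mathrm{OPT}$.*

*Proof.* Fix $v$, and put $X(r)=y_v+x(r)$ and $\psi(r)=x(r)X(r)/2$. By Lemmas 3.3 and 3.5,

$$
\Pr[v\notin S\text{ and }d(S,v)\le r]\ge\frac{x(r)}{1+X(r)}+\psi(r/3)-\eta_v . \tag{3}
$$

Let $\mu$ be the measure on $(0,\infty)$ with $\mu([r,\infty))=u_v(r)$. Then $\mathrm{LP}_v=\int x(r)\,d\mu(r)$. Since $u_v(r)\le1/r$, the expected term of $v$ in $\mathrm{GH}(S)$ is at least the $\mu$-integral of the left side of (3).

The function $\psi$ is a nonnegative combination of step functions $\mathbf 1[r\ge s]$ with $s>0$. Since $u_v(3s)\ge u_v(s)/3$ for every $s>0$, we get

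$$
\int\psi(r/3)\,d\mu(r)\ge\frac13\int\psi(r)\,d\mu(r).
$$

The term $\eta_v$ vanishes for $v\in Q$, and for $v\notin Q$ the measure $\mu$ has total mass $\tau$. So the expected term of $v$ is at least

$$
\int x(r)\Bigl(\frac1{1+X(r)}+\frac{X(r)}6\Bigr)d\mu(r)-\tau\eta_v .
$$

For $X\in[0,1]$,

$$
\frac1{1+X}+\frac X6-\frac23=\frac{(1-X)(2-X)}{6(1+X)}\ge0 .
$$

Hence the expected term of $v$ is at least $\frac23\mathrm{LP}_v-\tau\eta_v$. Sum over $v$ and use $\tau\sum_v\eta_v\le\mathrm{OPT}/(q\gamma)\le\gamma\,\mathrm{OPT}$. ∎

*Proof of Theorem 3.2.* By Lemmas 3.1, 3.4 and 3.6, the returned set has expected value at least $(2/3-\gamma-3\sqrt\gamma)\,\mathrm{OPT}$, and $\gamma+3\sqrt\gamma\le4\sqrt\gamma=\varepsilon$. Each of the $n^{O(q)}$ guesses takes polynomial time. ∎

### 3.3 Hardness Results.

The next bound uses the incidence-graph reduction familiar from facility location [14].

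**Theorem 3.7.** *For every $\varepsilon>0$, it is NP-hard to achieve the factor $1-1/(2e)+\varepsilon$ for group-harmonic maximization, even in unweighted undirected graphs.*

*Proof.* Feige [13] proved the following for every $\delta>0$. Given a family $\mathcal C$ of subsets of $U$ and an integer $k$, it is NP-hard to decide whether some $k$ sets cover $U$, or any $k$ sets cover at most $(1-1/e+\delta)|U|$ elements.

Create one vertex per set and $\Lambda=\lceil|\mathcal C|/\delta\rceil$ copies of each element. Join every set to all copies of its elements. In the first case, the optimum is at least $\Lambda|U|$.

In the second case, take any group $S$ of size $k$. A copy outside $S$ contributes 1 if its element is covered by a set in $S$, and at most $1/2$ otherwise. Therefore

$$
\mathrm{GH}(S)\le|\mathcal C|+\Lambda|U|\Bigl(1-\frac1{2e}+\frac\delta2\Bigr)\le\Lambda|U|\Bigl(1-\frac1{2e}+2\delta\Bigr).
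$$

Choose $\delta<\varepsilon/2$. ∎

## 4 Group-Closeness Maximization

Throughout this section $G$ is directed and $D=F(O)$. We assume $D<\infty$, since otherwise every group is optimal. Then $N\ell_{\min}\le D\le Nn\ell_{\max}$.

### 4.1 Preliminary Discussion.

Asymmetric $k$-center provides a baseline. In an unweighted graph, a vertex at distance $r$ from $O$ forces $D\ge r^2/2$. So every vertex is within distance $\sqrt{2D}$ of $O$. The algorithm of [3] then finds a group with $F(S)=O(N\sqrt D\log^*k)$, which is a ratio of $O(\sqrt n\log^*k)$. With arbitrary weights, every vertex is within distance $D$ of $O$, and the ratio becomes $O(n\log^*k)$.

This route cannot reach the optimal ratio. Consider a path of length $\sqrt n$ with $n$ leaves attached to one end, and let $k=1$. Even the exact 1-center has ratio $\Omega(\sqrt n)$.

We use the fact that a bound on the *sum* of distances limits the number of long disjoint paths at every scale at once. Our first phase finds a set that reaches every vertex quickly and has only slightly more than $k$ members. The second phase removes the surplus by a search whose branching shrinks rapidly from one scale to the next.

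### 4.2 Approximation Algorithms.

Define

$$
m(\rho)=\min\Bigl\{\frac n\rho,\ \frac{n}{\lambda\rho^2}\Bigr\}.
$$

**Theorem 4.1.** *There is a deterministic algorithm that, given a weighted directed graph, $k$, and $\rho\ge1$, achieves the ratio $\rho$ for group-closeness maximization in time $O^*(2^{O(m(\rho))})$.*

Choosing $\rho$ so that $m(\rho)=O(\log n)$ gives the polynomial-time bounds.

**Corollary 4.2.** *Directed group-closeness maximization has a deterministic polynomial-time algorithm with ratio*

$$
O\Bigl(\min\Bigl\{\sqrt{\frac n{\lambda\log n}},\ \frac n{\log n}\Bigr\}\Bigr).
$$

We describe an algorithm with ratio $43\rho$ and rescale at the end. We may assume $\rho\le n$, because $m(n)\le1$. Put $M=4m(\rho)$, so that $M\ge4/n$. Guess the power of two $R$ with

$$
\rho D/N\le R<2\rho D/N. \tag{4}
$$

There are polynomially many candidates. We return the best group found over all of them and analyze the correct one.

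Call $P\subseteq V$ an *$s$-packing* if the in-balls $\{u:d(u,p)\le s\}$, for $p\in P$, are pairwise disjoint.

**Lemma 4.3.** *Let $0<s\le R$ and let $P$ be an $s$-packing.*

1. *If $t\ge s$ and $d(O,p)>t$ for all $p\in P$, then $|P|\le MR^2/(st)$.*
2. *In general, $|P|\le k+M(R/s)^2$.*

*Proof.* For part 1, take for each $p\in P$ the last $\lfloor s/(2\ell_{\max})\rfloor+1$ vertices of a shortest path from $O$ to $p$. They exist because the path is longer than $s$. Each of them reaches $p$ within distance $s/2$, so its distance from $O$ exceeds $t-s/2\ge t/2$. The vertices taken for different $p$ are distinct, since $P$ is an $s$-packing. Hence

$$
D\ge|P|\cdot\frac t2\cdot\max\Bigl\{1,\frac s{2\ell_{\max}}\Bigr\}.
$$

By (4), we have $D\le Rn/\rho$ and $\ell_{\max}=\ell_{\min}/\lambda\le D/(N\lambda)\le R/(\lambda\rho)$. Together with $s\le R$, this gives

$$
|P|\le\frac{2D}t\le\frac{4n}\rho\cdot\frac{R^2}{st}
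\qquad\text{and}\qquad
|P|\le\frac{4D\ell_{\max}}{st}\le\frac{4n}{\lambda\rho^2}\cdot\frac{R^2}{st}.
$$

For part 2, at most $k$ of the disjoint in-balls contain a vertex of $O$. Apply part 1 with $t=s$ to the remaining members of $P$. ∎

**The First Phase.** As in algorithms for asymmetric $k$-center [18], we repeatedly replace the current centers by fewer vertices that reach them. Here the radii grow geometrically, so their sum stays bounded regardless of the number of rounds.

> **Algorithm 2 (merging).** Start with $Y=V$. For $i=\lceil2\log_2n\rceil,\dots,1,0$:
>
> 1. Put $s_i=(3/4)^iR$ and mark all members of $Y$ as unpaired.
> 2. While some vertex $z$ reaches two unpaired members within distance $s_i$, pair them and record $z$.
> 3. Replace $Y$ by its unpaired members together with the vertices recorded in this round.

Put $\Delta=4R$.

**Lemma 4.4.** *The final set $Y$ satisfies $|Y|\le k+5M$ and $d(Y,v)\le\Delta$ for all $v\in V$.*

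*Proof.* Round $i$ increases each distance $d(Y,v)$ by at most $s_i$, and $\sum_is_i\le4R$.

At the end of step 2, the unpaired members form an $s_i$-packing. By Lemma 4.3 there are at most $k+M(16/9)^i$ of them. The other members are halved in number. So round $i$ changes the surplus $h=|Y|-k$ to at most $\frac12\bigl(h+M(16/9)^i\bigr)$. The initial surplus is less than $n$, so the final one is at most

$$
\frac1{2n}+\frac M2\sum_{i\ge0}\Bigl(\frac89\Bigr)^i\le5M .\qquad∎
$$

If $|Y|\le k$, we pad $Y$ to size $k$ and stop. The resulting group has $F\le N\Delta<8\rho D$. This always happens when $M<1/5$. Thus Algorithm 2 alone already achieves the ratio $O(\sqrt n)$ on unweighted graphs.

**The Second Phase.** Suppose $|Y|>k$. Put $r_j=2^{j+1}\Delta$ and call $\mathrm{Reduce}(Y,0)$.

> **Algorithm 3 ($\mathrm{Reduce}(Y_j,j)$).** Let $h=|Y_j|-k$.
>
> 1. If $h=0$, output $Y_j$ and return. If $h>5M/2^j$, return without output.
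> 2. Let $Z_j$ be the set of all $y\in Y_j$ for which some other vertex $\pi(y)\in Y_j$ has $d(\pi(y),y)\le r_j$. Fix one such $\pi(y)$ for each $y\in Z_j$.
> 3. If $|Z_j|<3\cdot2^jh$, call $\mathrm{Reduce}(Y_j\setminus X,\,j+1)$ for every $X\subseteq Z_j$ with $|X|\le h$, and return.
> 4. Find $I\subseteq Z_j$ with $|I|\ge2^jh$ such that $\pi(y)\notin I$ for all $y\in I$. Assign each vertex outside $Y_j$ to a member of $Y_j$ that reaches it at minimum distance. Let $X$ consist of the $h$ members of $I$ with the fewest assigned vertices. Output $Y_j\setminus X$.

The set $I$ in step 4 is easy to find. Consider the undirected graph on $Z_j$ with an edge $\{y,\pi(y)\}$ whenever $\pi(y)\in Z_j$. Each of its subgraphs has at most as many edges as vertices, and so has a vertex of degree at most 2. The graph can therefore be 3-colored greedily, and we take a largest color class.

**Lemma 4.5.** *Algorithm 3 runs in time $O^*(2^{50M})$, whether or not $R$ was guessed correctly.*

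*Proof.* A call at depth $j$ branches only if $1\le h\le5M/2^j$. So the depth is $O(\log n)$. The number of children of such a call is at most

$$
\sum_{i\le h}\binom{3\cdot2^jh}{i}\le(3e\,2^j)^h\le2^{5M(j+4)/2^j}.
$$

Since $\sum_{j\ge0}(j+4)/2^j=10$, each depth has at most $2^{50M}$ calls. ∎

**Lemma 4.6.** *For the correct $R$, Algorithm 3 outputs a set $S$ of size $k$ with $F(S)\le3D+5N\Delta$.*

*Proof.* For each $o\in O$, choose a member of $Y$ that reaches $o$ within distance $\Delta$. Pad these to a set $Y^*\subseteq Y$ of size $k$. Then

$$
d(Y^*,v)\le d(O,v)+\Delta\quad\text{for all }v,\qquad\text{and so}\qquad F(Y^*)\le D+N\Delta. \tag{5}
$$

Follow the branch that always chooses $X=Z_j\setminus Y^*$ in step 3. Along it we have $Y^*\subseteq Y_j$, so $|X|\le h$ and this choice is available.

*The branch is never abandoned.* At depth 0 this is Lemma 4.4. At depth $j\ge1$, let $P=Y_j\setminus Y^*$, so that $h=|P|$. The members of $P$ belong to none of $Z_0,\dots,Z_{j-1}$.

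We claim that $P$ is an $R$-packing. Suppose some $u$ reaches two members of $P$ within distance $R$. Choose $y\in Y$ with $d(y,u)\le\Delta$. Then $y$ reaches both members within distance $\Delta+R\le r_0$. It differs from at least one of them, and that member lies in $Z_0$, a contradiction.

Moreover, each $p\in P$ lies outside $Z_{j-1}$, and $Y^*\subseteq Y_{j-1}\setminus\{p\}$. Therefore

$$
d(Y^*,p)>r_{j-1}=2^j\Delta. \tag{6}
$$

By (5), $d(O,p)>2^j\Delta-\Delta\ge2^{j+1}R$. Lemma 4.3 with $s=R$ and $t=2^{j+1}R$ gives $h\le M/2^{j+1}$. So the branch passes the test in step 1.

*The output of the branch is good.* The depth is finite, so the branch produces an output. If this happens in step 1, the output is $Y^*$ and (5) suffices.

Suppose it happens in step 4 at depth $j$. At most $N$ vertices are assigned in total. Since $|I|\ge2^jh$, at most $N/2^j$ of them are assigned to $X$. For every $y\in X$, the vertex $\pi(y)$ stays in the group. So removing $X$ increases distances only for $X$ and its assigned vertices, and by at most $r_j$ each. As $Y^*\subseteq Y_j$,

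$$
F(Y_j\setminus X)\le F(Y^*)+r_j\Bigl(\frac N{2^j}+h\Bigr)=F(Y^*)+2N\Delta+r_jh .
$$

If $j=0$, then $r_jh\le2N\Delta$, because $h\le N$. If $j\ge1$, summing (6) over $P$ gives $r_jh\le2F(Y^*)$. In both cases $r_jh\le2(D+N\Delta)$, and the claim follows from (5). ∎

*Proof of Theorem 4.1.* By (4), $N\Delta<8\rho D$. So Lemmas 4.4–4.6 give the ratio $3+40\rho\le43\rho$ in time $O^*(2^{200m(\rho)})$.

For a target ratio $\rho\ge43$, run this algorithm with $\rho/43$ and note that $m(\rho/43)\le43^2m(\rho)$. For $\rho<43$ we have $m(\rho)\ge n/43^2$, so trying all groups meets the time bound. ∎

### 4.3 Hardness Results.

The Gap Exponential Time Hypothesis (Gap-ETH) [11, 16] asserts that there are constants $c,\delta>0$ with the following property. No algorithm with running time $O(2^{ct})$ distinguishes satisfiable 3-CNF formulas with $t$ clauses from those in which every assignment violates at least $\delta t$ clauses. By the linear-size reduction of Papadimitriou and Yannakakis [19], we may assume, after changing $c$ and $\delta$, that each variable occurs in at least one and at most $B$ clauses, for a constant $B$.

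**Theorem 4.7.** *Assume Gap-ETH. The following statements hold for group-closeness maximization, even on strongly connected directed graphs.*

1. *No polynomial-time algorithm has ratio $o(\sqrt{n/\log n})$ on unweighted graphs, or ratio $o(n/\log n)$ on weighted graphs.*
2. *There is a constant $c_0>0$ such that, for all fixed $\rho\ge1$ and $W\in\mathbb N$, no algorithm with running time $O\bigl(2^{c_0\min\{n/\rho,\ Wn/\rho^2\}}\bigr)$ has ratio $\rho$ on graphs with weights in $\{1,\dots,W\}$.*

**The Reduction.** We use the gadget of Angriman et al. [2], in which each set of a covering instance sits at the end of a long path. We apply it to a linear-size instance with a constant gap.

Take a formula with $t$ clauses and $\nu\le3t$ variables. Its *elements* are the variables and the clauses, so there are $u=\nu+t\le4t$ of them. A literal *covers* its variable and the clauses that contain it.

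Given positive integers $a$ and $w$, put $L=aw$ and $\Lambda=aL$. Build the following graph.

- There is a root. For each literal, a separate path of $a$ arcs of weight $w$ starts at the root.
- Each element has $\Lambda$ copies. The last vertex of a literal's path has an arc of weight 1 to every copy of every element that the literal covers.
- Every vertex other than the root has an arc of weight 1 to the root.

The graph is strongly connected and has $n=1+2\nu a+u\Lambda=\Theta(taL)$ vertices. Set $k=\nu$ and $\delta'=\delta/(4B+4)$.

**Lemma 4.8.** *Let $L\ge2/\delta'$. If the formula is satisfiable, some group has $F(S)\le6u\Lambda$. If every assignment violates at least $\delta t$ clauses, every group has $F(S)\ge\delta'u\Lambda L/2$. Hence any ratio below $\delta'L/12$ distinguishes the two cases.*

*Proof.* In the first case, select the last vertices of the paths of the true literals. The root and all copies are at distance 1, and each path vertex is at distance at most $L+1$. So $F(S)\le1+2\nu a(L+1)+u\Lambda\le6u\Lambda$.

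In the second case, take any group $S$. Call a literal *chosen* if $S$ contains a vertex of its path other than the root. At most $\nu$ literals are chosen. Let $f$ be the number of variables with no chosen literal. Then at most $f$ variables have both literals chosen.

Take an assignment that makes the chosen literal true for every variable with exactly one chosen literal. A violated clause is either not covered by a chosen literal, or contains a variable with both literals chosen. So the number of elements not covered by chosen literals is at least

$$
\max\{f,\ \delta t-Bf\}\ge\frac{\delta t}{B+1}\ge\delta'u .
$$

At least $\delta'u\Lambda-\nu\ge\delta'u\Lambda/2$ copies of these elements lie outside $S$. Every path from $S$ to such a copy contains the root, and so has length more than $L$. ∎

*Proof of Theorem 4.7.* For part 1, suppose that building the graph, running the algorithm and evaluating its output take time at most $n^C$. Put $\beta=c/(3C)$ and $L=\lceil2^{\beta t}\rceil$.

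- For unweighted graphs, take $a=L$ and $w=1$. Then $n=\Theta(tL^2)$ and $\log n=\Theta(t)$, so $\sqrt{n/\log n}=\Theta(L)$.
- For weighted graphs, take $a=1$ and $w=L$. Then $n=\Theta(tL)$ and $n/\log n=\Theta(L)$.

In both cases the assumed ratio is $o(L)$, so it is below $\delta'L/12$ for large $t$. Also $n^C\le2^{3C\beta t}=2^{ct}$ for large $t$. By Lemma 4.8, this contradicts Gap-ETH.

For part 2, let $L_0=\lceil13\rho/\delta'\rceil$, $w=\min\{W,L_0\}$ and $a=\lceil L_0/w\rceil$. Then $L_0\le L\le2L_0$, so the ratio $\rho$ distinguishes the two cases of Lemma 4.8. Furthermore, $aL=O(\max\{\rho,\rho^2/W\})$. Hence $\min\{n/\rho,\ Wn/\rho^2\}=O(t)$, with a constant independent of $\rho$ and $W$. A sufficiently small $c_0$ therefore contradicts Gap-ETH. ∎

## 5 Conclusions

Under Gap-ETH, the best polynomial-time ratio for directed group-closeness maximization has order $\sqrt{n/\log n}$ without weights and $n/\log n$ with weights. One algorithm attains both bounds, as well as the optimal exponent in the trade-off between ratio and running time. For group-harmonic maximization, undirected graphs admit the factor $2/3-\varepsilon$, which is out of reach in directed graphs. Edge directions thus change the approximability of both centrality measures.

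Two questions remain. The optimal factor for undirected group-harmonic maximization is known only to lie between $2/3$ and $1-1/(2e)$. Also, our running times have large exponents, and we have not implemented the algorithms. Algorithms 1 and 2 are themselves simple, and it would be useful to test them as starting points for local search on real networks.
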